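\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\hw}{\widehat\omega}
\newcommand{\ld}{\underline\delta}
\newcommand{\ud}{\overline\delta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A variational principle for twisted approximation]
{A Variational Principle for Twisted Diophantine Approximation}
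\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an arbitrary real matrix $A$, and for a shift $b$ let $\rho_b(T)$ be the least value of $\|Aq-b\|$ with $|q|\le T$. We characterize the functions that occur as $\rho_b$ up to constants. We then prove a variational principle giving the Hausdorff and packing dimensions of every set of shifts defined by a property of $\rho_b$ that is insensitive to constants. These are the fixed-matrix inhomogeneous counterparts of Roy's theorem and of the variational principle of Das, Fishman, Simmons and Urba\'nski.

We also determine, for every matrix, the spectrum of the uniform inhomogeneous exponent, and the dimension of the shifts satisfying a uniform and an asymptotic condition at once. Finally, we give a formula for the dimension of the $\psi$-Dirichlet shifts with a prescribed constant, valid for all but countably many constants.
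\end{abstract}

\maketitle
\tableofcontents

\part{Results}

\section{Introduction}

\subsection{Background and motivation}

Fix $m,n\in\N$ and write $d=m+n$. The symbol $|\cdot|$ stands for the supremum norm, and $\|\cdot\|$ for the distance to the nearest integer vector. For a real $m\times n$ matrix $A$ and $b\in\T^m=\R^m/\Z^m$, put
\[
 \rho_b(T):=\min\{\|Aq-b\|:q\in\Z^n,\ |q|\le T\}.
\]
In twisted approximation $A$ is given and $b$ varies. The asymptotic theory asks whether $\rho_b(T)\le\psi(T)$ for arbitrarily large $T$. The uniform theory studies the set $D_A(\psi)$ of shifts for which this holds for all large $T$. Throughout, approximating functions are continuous and strictly decreasing to zero. We write
\[
 \widetilde\psi_c(T):=c\psi(T/c),\qquad U_A(\psi):=\bigcup_{c>0}D_A(\widetilde\psi_c).
\]

For $m=n=1$, the asymptotic dimension problem was solved for powers by Bugeaud \cite{Bug03} and by Schmeling and Troubetzkoy \cite{ST03}, and in general by Kim, Rams and Wang \cite{KRW18}. Kim and Liao \cite{KL19} treated the uniform problem for non-critical powers. For matrices, Bugeaud and Laurent \cite{BL05} found the exponents of almost every shift, and Moshchevitin and Neckrasov \cite{MN25} obtained measure criteria by transference. The closest work to ours is that of Kim and Neckrasov. In \cite{KN1} they prove an asymptotic zero--one law for every $A$. In \cite{KN2} they express $\dim_HU_A(\psi)$ through the successive minima of the lattice trajectory of $A$, under a regularity condition on $\psi$.

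These dimension formulae concern a single upper bound for $\rho_b$. In the homogeneous theory much more is known. In the parametric geometry of numbers of Schmidt and Summerer \cite{SS09}, Roy's theorem \cite{Roy15} says which behaviours of the successive minima occur. Das, Fishman, Simmons and Urba\'nski \cite{DFSU24} extended it to matrices, and their variational principle gives the dimension of the set of matrices with any prescribed behaviour. In \cite[\S5.8]{DFSU24} they propose the inhomogeneous analogue as a problem. We solve it for a fixed matrix, by answering the following question:
\begin{center}
\emph{Given $A$, which functions occur as $\rho_b$, and what is the dimension of\\ the set of $b$ for which $\rho_b$ lies in a given class?}
\end{center}

\subsection{The main theorems}

Let $\Gamma_A$ be the image of $A\Z^n$ in $\T^m$, and let $H_A$ be its closure. On $\Gamma_A$ the function $\rho_b$ is eventually zero, and outside $H_A$ it is bounded away from zero. We call the shifts in $H_A\setminus\Gamma_A$ \emph{nontrivial}. It is convenient to invert $\rho_b$ and take logarithms. For $b\in H_A$ put
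\begin{equation}\label{eq:hb}
 h_b(y):=\min\{x\ge0:\rho_b(\e^x)\le\e^{-y}\},\qquad y\in\R.
\end{equation}

\begin{defn}\label{def:profile}
A \emph{profile} is an unbounded nondecreasing function $h:\R\to[0,\infty)$ that vanishes on $(-\infty,0]$. We write $h\preceq g$ if there is $C$ such that
\[
 h(y)\le g(y+C)+C\qquad\text{for all }y.
\]
Two profiles are \emph{equivalent}, written $h\sim g$, if $h\preceq g\preceq h$.
\end{defn}

For a nontrivial shift $b$, the function $h_b$ is a profile. Equivalence allows constant factors in both the value and the argument of $\rho_b$. Our first theorem says which profiles occur. The criterion involves only homogeneous approximations to $A$ and to $A^\top$.

\begin{thm}[Realization]\label{thm:real}
Let $A$ be any real $m\times n$ matrix and let $h$ be a profile. There is a nontrivial shift $b$ with $h_b\sim h$ if and only if the following condition holds.
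\begin{itemize}
\item[\textup{(R)}] There is $C\ge1$ such that, for every sufficiently large $y$, one can find $z\in\R$, $p\in\Z^m$ and $q\in\Z^n$ with
\[
\begin{gathered}
 |p|\le C\e^{y},\qquad\|A^\top p\|\le C\e^{-h(y)},\\
 |q|\le C\e^{h(z)},\qquad\|Aq\|\le C\e^{-z},\qquad
 \|p\cdot Aq\|\ge\tfrac14.
\end{gathered}
\]
\end{itemize}
\end{thm}

To state the dimension formula, let
\[
 \Lambda:=\{(Aq-p,q):p\in\Z^m,\ q\in\Z^n\},\qquad
 a_t:=\operatorname{diag}(\e^{t/m}I_m,\e^{-t/n}I_n).
\]
Denote by $f_1(t)\le\dots\le f_d(t)$ the logarithms of the successive minima of $a_t\Lambda$, and put
\begin{equation}\label{eq:F}
 F(x,y):=\sum_{i=1}^d\max\left\{\frac{nx-my}{d}-f_i\Bigl(\frac{mn}{d}(x+y)\Bigr),\,0\right\}.
\end{equation}
This is the function $\log\mathcal N_A(\e^{-y},\e^x)$ of \cite{KN2}. Given a profile $h$ and an integer $L\ge2$, let $x_k=x_k^L(h)$ be the least multiple of $L$ which is at least $h((k+2)L)+L$. Set
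\begin{equation}\label{eq:S}
 S_L(h,K):=\sum_{k=0}^{K-1}\bigl(F(x_k,kL)-F(x_k,(k+1)L)\bigr)
\end{equation}
and
\begin{equation}\label{eq:delta}
 \ld(h):=\lim_{L\to\infty}\liminf_{K\to\infty}\frac{S_L(h,K)}{KL},\qquad
 \ud(h):=\lim_{L\to\infty}\limsup_{K\to\infty}\frac{S_L(h,K)}{KL}.
\end{equation}
Bounded changes of the $f_i$ do not affect these numbers. They can therefore be computed from any template followed by $A$, in the sense of \cite{DFSU24}.

For a family $\cF$ of profiles and a profile $h$, define
\begin{equation}\label{eq:sets}
 E(\cF):=\{b\in H_A\setminus\Gamma_A:h_b\in\cF\},\qquad
 U(h):=\{b\in H_A:h_b\preceq h\}.
\end{equation}
We write $E(h)$ for $E(\cF)$ when $\cF$ is the equivalence class of $h$. The supremum and the dimension of the empty set are taken to be zero.

\begin{thm}[Variational principle]\label{thm:main}
Let $A$ be any real $m\times n$ matrix.
\begin{enumerate}[label=\textup{(\roman*)}]
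\item For every profile $h$, the limits in \eqref{eq:delta} exist, and
\[
 \dim_HU(h)=\ld(h),\qquad\dim_PU(h)=\ud(h).
\]
\item If $h$ satisfies \textup{(R)}, then $\dim_HE(h)=\ld(h)$ and $\dim_PE(h)=\ud(h)$.
\item For every family $\cF$ of profiles that is closed under equivalence,
\begin{align*}
 \dim_HE(\cF)&=\sup\{\ld(h):h\in\cF\text{ satisfies \textup{(R)}}\},\\
 \dim_PE(\cF)&=\sup\{\ud(h):h\in\cF\text{ satisfies \textup{(R)}}\}.
\end{align*}
\end{enumerate}
\end{thm}

No regularity of the profiles and no measurability of $\cF$ is assumed. If $h(y)=\log\psi^{-1}(\e^{-y})$ for large $y$, then $U(h)=U_A(\psi)$. Part (i) is thus a version of the formula for $\dim_HU_A(\psi)$ in \cite[Theorem~1.2]{KN2}, without its hypothesis on $\psi$. The main content lies in parts (ii) and (iii). They allow lower bounds for $\rho_b$ as well as upper bounds, conditions along subsequences or on average, and uncountable unions of such conditions.

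The theorem also has a dynamical reading. For $t/n+s\ge0$, the grid $a_t(\Lambda-(b,0))$ contains a vector of norm at most $\e^s$ exactly when $h_b(t/m-s)\le t/n+s$. So $h_b$ encodes the length of the shortest vector along the trajectory of the grid.

\subsection{Prescribed constants}\label{ssec:const}

Theorem~\ref{thm:main} does not distinguish between the sets $D_A(\widetilde\psi_c)$ for different $c$. Kim and Neckrasov ask in \cite[\S11.1]{KN2} for a formula in which the upper and the lower bound use the same $c$. They suggest that it should record the relative positions of clusters. We give such a formula.

As in \cite{KN2}, assume that $\psi$ is \emph{lower quasimultiplicative}: for some $\tau>0$ and $R_0>1$, one has $\psi(RT)\ge R^{-\tau}\psi(T)$ for all $R\ge R_0$ and all large $T$. Write $v=(v^+,v^-)\in\R^m\times\R^n$, and put
\[
\begin{gathered}
 B_T:=\{v:|v^+|\le\psi(T),\ |v^-|\le T\},\\
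 T_k:=\psi^{-1}(\e^{-kL}),\qquad G_kv:=(\e^{kL}v^+,v^-/T_k).
\end{gathered}
\]
Fix $c>0$ and let $Z:=L^{-1}\Z^d\cap[-c-1,c+1]^d$. For $z,z'\in Z$, let $\cV_k(z,z')$ be the set of $v\in\R^d$ such that
\begin{itemize}
\item $|G_kv-z|\le2/L$, and $|G_{k+1}(v+\lambda)-z'|\le2/L$ for some $\lambda\in\Lambda$;
\item $v+\Lambda$ meets $cB_T$ for every $T\in[T_k,T_{k+1}]$.
\end{itemize}
Let $M_k(z,z')$ be the number of cubes in the grid of side $\e^{-(k+1)L}/L$ in $\R^m$ that contain $v^+$ for some $v\in\cV_k(z,z')$. Thus $M_k$ is a finite matrix which depends only on the range $[T_k,T_{k+1}]$. Define
\[
 \Delta_L(c):=\sup\,\liminf_{K\to\infty}\frac1{KL}\sum_{k=k_0}^{K-1}\log M_k(z_k,z_{k+1}),
\]
where the supremum runs over all $k_0$ and all sequences $(z_k)_{k\ge k_0}$ in $Z$ for which every $M_k(z_k,z_{k+1})$ is nonzero.

\begin{thm}\label{thm:const}
Let $\psi$ be lower quasimultiplicative. For every $A$ and all $0<c<c'$,
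\[
 \dim_HD_A(\widetilde\psi_c)\le\liminf_{L\to\infty}\Delta_L(c)
 \le\limsup_{L\to\infty}\Delta_L(c)\le\dim_HD_A(\widetilde\psi_{c'}).
\]
In particular, $\dim_HD_A(\widetilde\psi_c)=\lim_{L\to\infty}\Delta_L(c)$ for all but countably many $c$.
\end{thm}

For a power function, $\widetilde\psi_c$ is a constant multiple of $\psi$. Theorem~\ref{thm:const} therefore covers $cT^{-\tau}$ at the critical exponents excluded in \cite[Theorem~1.4]{KN2}. It gives only bounds at the values of $c$ where the dimension is not right-continuous.

\subsection{Outline of the proofs of Theorems~\ref{thm:real} and~\ref{thm:main}}

We regard a shift as a sum $b=\sum_i\mu_i^+$ of \emph{digits} $\mu_i\in\Lambda$, namely the differences of its successive approximations. Choosing the digits independently and uniformly from suitable boxes gives a measure on $U(h)$, and hence the lower bound in part (i). The ratios of lattice-point counts that appear in this estimate were introduced in \cite{KN2}.

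For the upper bound in part (iii), uncountably many profiles must be treated together, and they may grow arbitrarily fast. We sort the shifts by the approximate number of digits available at each scale. The sets of available digits are nested, so this number determines a cover.

A dual vector $p$ with $\|p\cdot b\|$ bounded below obstructs approximation to $b$. By transference, every obstruction is of this kind. Such a $p$ interacts appreciably with only boundedly many digits of $b$, so it pairs nontrivially with one of them. This gives (R).

Conversely, (R) supplies a sparse sequence of pairs $(p_i,q_i)$. By adding or omitting each $Aq_i$ in turn, we move an arbitrary point of $U(h)$ into $E(h)$. All these corrections lie in one set of arbitrarily small box dimension. This proves both realization and part (ii).

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:app} states the applications. Section~\ref{sec:prelim} contains preliminary lemmata. The upper and lower dimension estimates are proved in Section~\ref{sec:dim}, and Section~\ref{sec:real} completes the proofs of the main theorems. Sections~\ref{sec:exp} and~\ref{sec:rest} prove the results of Section~\ref{sec:app}, and Section~\ref{sec:const} proves Theorem~\ref{thm:const}. Open problems are collected in Section~\ref{sec:open}.

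\medskip
\noindent\textbf{Conventions.}
In Sections~\ref{sec:prelim}--\ref{sec:real}, the constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $d$. When discussing dimension we identify subsets of $\T^m$ with their lifts to $\R^m$.

\section{Applications}\label{sec:app}

\subsection{The spectrum of the uniform exponent}

Let $\hw(A,b)$ be the supremum of the $\tau\ge0$ such that $\rho_b(T)\le T^{-\tau}$ for all large $T$. Define $\omega(A,b)$ in the same way, with ``arbitrarily large $T$''. Bugeaud and Laurent \cite{BL05} proved that $\hw(A,b)\ge1/\omega(A^\top)$, with equality for almost every $b$. Here $\omega(\cdot)$ is the ordinary homogeneous exponent. The dimension of a level set of $\hw(A,\cdot)$ is computed in \cite[Proposition~1.6]{KN2} under the assumption that the level set is nonempty. We determine when this is so.

For $1\le i\le d$, consider the $\tau\ge0$ for which the system
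\[
 |Aq-p|\le T^{-\tau},\qquad|q|\le T
\]
has $i$ linearly independent integer solutions. Let $\omega_i$ be their supremum when this is required for arbitrarily large $T$, and $\hw_i$ their supremum when it is required for all large $T$. Then $\omega_1=\omega(A)$, and $\hw_d=1/\omega(A^\top)$ by Mahler's duality theorem.

\begin{thm}\label{thm:spec}
For every $A$, the finite positive values of $b\mapsto\hw(A,b)$ are exactly the finite positive elements of
\[
 [\hw_1,\omega_1]\cup\dots\cup[\hw_d,\omega_d].
\]
If $1$ and the minors of $A$ of all orders are linearly independent over $\Q$, this union is the interval $[1/\omega(A^\top),\omega(A)]$.
\end{thm}

For $\min\{m,n\}=1$, the independence condition is total irrationality. In that case the overlapping of the intervals goes back to \cite{SS09}.

The critical exponents of \cite{KN2} have the following characterization, in which no lattice data appear.

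\begin{thm}\label{thm:equal}
Let $0<\tau<\infty$. There is a pair $(A,b)$ with $\omega(A,b)=\hw(A,b)=\tau$ if and only if $\tau=j/i$ for some $1\le i\le m$ and $1\le j\le n$.
\end{thm}

\subsection{Uniform and asymptotic conditions together}

For expansions in an integer base, such joint problems were studied by Bugeaud and Liao \cite{BL16}. Let $V_A(\varphi)$ be the set of $b$ such that, for some $c>0$, one has $\rho_b(T)\le\widetilde\varphi_c(T)$ for arbitrarily large $T$. Put $\Phi(\xi):=-\log\varphi(\e^\xi)$. For a profile $h$ and $\xi\ge0$, define the profile
\[
 h^\xi(y):=\begin{cases}\min\{h(y),\xi\},&y\le\Phi(\xi),\\h(y),&y>\Phi(\xi).\end{cases}
\]

\begin{thm}\label{thm:joint}
For every $A$, every profile $h$ and every approximating function $\varphi$,
\[
 \dim_H\bigl(U(h)\cap V_A(\varphi)\bigr)
 =\lim_{L\to\infty}\ \sup_{K_0\ge1}\ \limsup_{\xi\to\infty}\ \inf_{K\ge K_0}\frac{S_L(h^\xi,K)}{KL}.
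\]
\end{thm}

By compactness of $H_A$, there is a profile $h$ with $U(h)=H_A$. The theorem therefore also gives $\dim_HV_A(\varphi)$ for every matrix. For powers, the asymptotic dimension is found in \cite{KN1} under a divergence condition on $A$.

\subsection{The role of the successive minima}

The numbers $\ld(h)$ and $\ud(h)$ depend only on the functions $f_i$ up to bounded error. This is false for realizability, so a criterion such as (R) must contain further arithmetic information.

\begin{ex}\label{ex:torsion}
There are irrational numbers $\alpha$ and $\alpha'$ whose functions $f_1,f_2$ differ by bounded amounts, and a profile that satisfies \textup{(R)} for $\alpha'$ but not for $\alpha$.
\end{ex}

\section*{Glossary of Notation}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\textsc{Notation}&\textsc{Meaning}&\textsc{Reference}\\
\midrule
$h_b$&Logarithmic inverse of $\rho_b$&\eqref{eq:hb}\\
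$\preceq$, $\sim$&Comparison and equivalence of profiles&Def.~\ref{def:profile}\\
$E(\cF)$, $U(h)$&Shifts with $h_b\in\cF$, and with $h_b\preceq h$&\eqref{eq:sets}\\
$F(x,y)$&Logarithmic count, in terms of the minima&\eqref{eq:F}\\
$S_L$, $\ld$, $\ud$&Sums along a profile and their limits&\eqref{eq:S}, \eqref{eq:delta}\\
$B(x,y)$, $B^*(x,y)$&Boxes for $\Lambda$ and for its dual $\Lambda^*$&\S\ref{sec:prelim}\\
$N$, $r$, $g_i$&Count, rank and logarithmic minima of a box&\S\ref{sec:prelim}\\
$M_k$, $\Delta_L(c)$&Counts with a prescribed constant&\S\ref{ssec:const}\\
\bottomrule
\end{tabular}
\end{center}

\part{Proofs}

\section{Preliminaries}\label{sec:prelim}

\subsection{Boxes and digits}

Put
\[
 B(x,y):=\{v\in\R^d:|v^+|\le\e^{-y},\ |v^-|\le\e^x\},\qquad N(x,y):=\#(\Lambda\cap B(x,y)).
\]
Let $\e^{g_i(x,y)}$ be the $i$-th successive minimum of $\Lambda$ with respect to $B(x,y)$. The map $a_t$ with $t=\frac{mn}d(x+y)$ takes $B(x,y)$ to the cube of radius $\e^{(nx-my)/d}$. Hence
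\begin{equation}\label{eq:FN}
 F(x,y)=\sum_{i=1}^d\max\{-g_i(x,y),0\}=\log N(x,y)+O(1).
\end{equation}
The second equality is the standard lattice-point estimate; see \cite[Lemma~4.2]{KN2}. Each $g_i$ is $1$-Lipschitz in each variable, so $F$ is Lipschitz. We denote by $r(x,y)=\#\{i:g_i(x,y)\le0\}$ the dimension of the span of $\Lambda\cap B(x,y)$.

\begin{lem}\label{lem:doubling}
For $t\ge1$, a translate of $tB(x,y)$ contains at most $\lceil2t\rceil^dN(x,y)$ points of $\Lambda$.
\end{lem}

\begin{proof}
Cover it by $\lceil2t\rceil^d$ translates of $\frac12B(x,y)$. Two lattice points in one of these differ by an element of $\Lambda\cap B(x,y)$.
\end{proof}

Since $h_{b\pm b'}(y)\le\max\{h_b(y+1),h_{b'}(y+1)\}+1$, each set $U(h)$ is a group. For $U_A(\psi)$ this was observed in \cite{KN2}.

\begin{lem}\label{lem:digits}
Let $\mu_i\in\Lambda\cap B(\xi_i,\eta_i)$ for $i\ge0$, where $\xi_{i+1}\ge\xi_i+1$ and $\eta_{i+1}\ge\eta_i+1$. Put $b=\sum_i\mu_i^+$ and $\gamma_j=\sum_{i<j}\mu_i$. Then
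\begin{equation}\label{eq:tails}
 |b-\gamma_j^+|\le2\e^{-\eta_j}\quad(j\ge0),\qquad|\gamma_j^-|\le2\e^{\xi_{j-1}}\quad(j\ge1).
\end{equation}
If there is $C\ge0$ with $\xi_i\le h(\eta_i+C)+C$ for all $i$, then $b\in U(h)$.
\end{lem}

\begin{proof}
The bounds \eqref{eq:tails} are sums of geometric series. Given $y$, take the least $j$ with $\eta_j\ge y+1$. Then $|b-\gamma_j^+|\le\e^{-y}$. If $j=0$, then $\gamma_j=0$. Otherwise $\xi_{j-1}\le h(y+1+C)+C$. In both cases $h_b(y)\le h(y+1+C)+C+1$.
\end{proof}

\subsection{Duality}

Put
\begin{align*}
 \Lambda^*&:=\{(p,q-A^\top p):p\in\Z^m,\ q\in\Z^n\},\\
 B^*(x,y)&:=\{w\in\R^d:|w^+|\le\e^y,\ |w^-|\le\e^{-x}\}.
\end{align*}
For $w\in\Lambda^*$ and $\lambda\in\Lambda$ one has $w^+\cdot\lambda^++w^-\cdot\lambda^-\in\Z$. So if $w\in\Lambda^*\cap CB^*(x,y)$ and $\lambda\in\Lambda\cap CB(\xi,\eta)$, then
\begin{equation}\label{eq:pair}
 \|w^+\cdot\lambda^+\|\le dC^2\min\{\e^{y-\eta},\e^{\xi-x}\}.
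\end{equation}
In this notation, (R) asks for
\begin{equation}\label{eq:R}
 w\in\Lambda^*\cap CB^*(h(y),y),\qquad\mu\in\Lambda\cap CB(h(z),z),\qquad\|w^+\cdot\mu^+\|\ge\tfrac14.
\end{equation}

We use Khintchine's quantitative form of Kronecker's theorem.

\begin{lem}[{\cite[Chapter~V, Theorem~XVII\,B]{Cas57}}]\label{lem:cassels}
Let $\kappa=2^{1-d}(d!)^2$, $R>0$ and $Q>1$. If
\[
 \kappa\|p\cdot b\|\le\max\{Q\|A^\top p\|,R|p|\}\qquad\text{for all }p\in\Z^m,
\]
then $\rho_b(Q)\le R$.
\end{lem}

We also use the elementary fact that, for real $t\notin\Z$,
\begin{equation}\label{eq:mult}
 \|kt\|\ge\tfrac14\qquad\text{for }k=\bigl\lfloor1/(2\|t\|)\bigr\rfloor.
\end{equation}

\section{The upper and lower estimates}\label{sec:dim}

\subsection{The upper estimate}

Fix an integer $L\ge2$. A sequence $\mathbf x=(x_k)_{k\ge0}$ of positive multiples of $L$ \emph{dominates} $b\in H_A$ if $x_k\ge h_b((k+1)L)$ for all $k$. Let $S(\mathbf x,K)$ be the sum \eqref{eq:S} formed with this sequence.

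\begin{prop}\label{prop:cover}
There is $c_0=c_0(d)$ with the following property. Let $K\ge1$ and $s\in\R$. Let $Y$ be the set of $b\in[0,1)^m$ dominated by some sequence $\mathbf x$ with $S(\mathbf x,K)\le sKL$. Then $Y$ is covered by at most $(c_0L)^K\e^{sKL}$ cubes of side $\e^{-KL}$.
\end{prop}

\begin{proof}
Let $\mathcal D_k$ be the grid of half-open cubes of side $\e^{-kL}$ in $\R^m$. Let $\mathcal C_k(x)$ consist of the cubes of $\mathcal D_{k+1}$ that contain $\lambda^+$ for some $\lambda\in\Lambda\cap2B(x,kL)$. These families increase with $x$, and $1\le\#\mathcal C_k(x)\le(4\e^L+2)^m$.

\smallskip
\noindent\emph{Step 1: count the cubes.}
Choose one such $\lambda$ for each cube of $\mathcal C_k(x)$. We can keep a proportion at least $4^{-m}$ of them so that the points $\lambda^+$ are more than $2\e^{-(k+1)L}$ apart. The corresponding sets $\lambda+(\Lambda\cap B(x,(k+1)L))$ are disjoint and lie in $3B(x,kL)$. By Lemma~\ref{lem:doubling} and \eqref{eq:FN},
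\begin{equation}\label{eq:Ck}
 \log\#\mathcal C_k(x)\le F(x,kL)-F(x,(k+1)L)+O(1).
\end{equation}

\noindent\emph{Step 2: sort the shifts.}
For each $b\in Y$ fix a sequence $\mathbf x(b)$ as in the statement. Define the \emph{type} of $b$ to be $\mathbf t=(t_0,\dots,t_{K-1})$, where
\[
 t_k=\lceil\log\#\mathcal C_k(x_k(b))\rceil.
\]
Each $t_k$ takes $O(L)$ values. By \eqref{eq:Ck}, every type that occurs satisfies $\sum_kt_k\le sKL+O(K)$. Let $Y_{\mathbf t}$ be the set of shifts of type $\mathbf t$.

\smallskip
\noindent\emph{Step 3: cover one type.}
Let $k<K$ and let $Q\in\mathcal D_k$ meet $Y_{\mathbf t}$. For $b\in Y_{\mathbf t}\cap Q$, choose $\gamma_b\in\Lambda$ with
\[
 |\gamma_b^+-b|\le\e^{-(k+1)L},\qquad|\gamma_b^-|\le\e^{x_k(b)}.
\]
Let $b_0\in Y_{\mathbf t}\cap Q$ minimize $x_k(b)$. Then $\gamma_b-\gamma_{b_0}\in2B(x_k(b),kL)$ for all $b\in Y_{\mathbf t}\cap Q$. Hence $b-\gamma_{b_0}^+$ lies within $\e^{-(k+1)L}$ of a cube of $\mathcal C_k(x_k(b))$.

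As $b$ varies, these families are nested and each has at most $\e^{t_k}$ members. So their union has at most $\e^{t_k}$ members, and $Y_{\mathbf t}\cap Q$ meets at most $5^m\e^{t_k}$ cubes of $\mathcal D_{k+1}$. By induction, $Y_{\mathbf t}$ meets at most $\e^{sKL+O(K)}$ cubes of $\mathcal D_K$. Summing over the types completes the proof.
\end{proof}

Put $\varepsilon_L:=L^{-1}\log(c_0L)$.

\begin{cor}\label{cor:upper}
Fix $s\ge0$. Say that $b\in H_A$ is \emph{thin at $K$} if some sequence $\mathbf x$ dominating $b$ has $S(\mathbf x,K)\le sKL$. The shifts that are thin at infinitely many $K$ form a set of Hausdorff dimension at most $s+\varepsilon_L$. Those that are thin at all large $K$ form a set of packing dimension at most $s+\varepsilon_L$.
\end{cor}

\begin{proof}
For $s'>s+\varepsilon_L$, the series $\sum_K(c_0L)^K\e^{(s-s')KL}$ converges. This gives the first assertion. The shifts that are thin at every $K\ge K_0$ form a set of upper box dimension at most $s+\varepsilon_L$, which gives the second.
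\end{proof}

\subsection{The lower estimate}

\begin{prop}\label{prop:lower}
For every profile $h$ and every integer $L\ge2$,
\begin{align*}
 \dim_HU(h)&\ge\liminf_{K\to\infty}\frac{S_L(h,K)}{KL}-O(L^{-1}),\\
 \dim_PU(h)&\ge\limsup_{K\to\infty}\frac{S_L(h,K)}{KL}-O(L^{-1}).
\end{align*}
\end{prop}

\begin{proof}
Let $\xi_0<\xi_1<\cdots$ be the distinct values of $x_k=x_k^L(h)$. Define multiples $0=\eta_0<\eta_1<\cdots$ of $L$ by requiring $x_k=\xi_i$ for $\eta_i\le kL<\eta_{i+1}$. Then $\xi_i\le h(\eta_i+2L)+2L$. Choose $\mu_i\in\Lambda\cap B(\xi_i,\eta_i)$ independently and uniformly, and let $\nu$ be the law of $b=\sum_i\mu_i^+$. By Lemma~\ref{lem:digits}, $\nu$ is carried by a compact subset of $U(h)$.

Fix $u\in\R^m$ and $K\ge1$, and put $\eta_i'=\min\{\eta_i,KL\}$. If $|b-u|\le\e^{-KL}$, then \eqref{eq:tails} gives
\[
 |\mu_0^++\dots+\mu_i^+-u|\le3\e^{-\eta'_{i+1}}\qquad\text{for every }i.
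\]
Given $\mu_0,\dots,\mu_{i-1}$, this confines $\mu_i$ to a translate of $3B(\xi_i,\eta'_{i+1})$. By Lemma~\ref{lem:doubling}, the conditional probability of this event is at most
\[
 6^d\,\frac{N(\xi_i,\eta'_{i+1})}{N(\xi_i,\eta_i)}.
\]
Multiply over the at most $K$ indices with $\eta_i<KL$. The sum \eqref{eq:S} telescopes along each run of equal $x_k$, so \eqref{eq:FN} gives
\[
 \nu\{b:|b-u|\le\e^{-KL}\}\le\exp\bigl(-S_L(h,K)+O(K)\bigr).
\]
This bounds the lower and upper local dimensions of $\nu$ from below at every point. Both estimates follow from the mass distribution principle \cite[Proposition~2.3]{Fal97}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Let $U_C$ be the set of $b$ with $h_b(y)\le h(y+C)+C$ for all $y$. For $L\ge C$, the sequence $(x_k^L(h))$ dominates every $b\in U_C$. Each term of \eqref{eq:S} is nonnegative, since $F$ is nonincreasing in $y$. Corollary~\ref{cor:upper} therefore gives
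\[
 \dim_HU_C\le\liminf_{K\to\infty}\frac{S_L(h,K)}{KL}+\varepsilon_L.
\]
Take the lower limit as $L\to\infty$, and then the union over $C\in\N$. Together with Proposition~\ref{prop:lower}, this shows that the first limit in \eqref{eq:delta} exists and equals $\dim_HU(h)$. The argument for packing dimension is the same.
\end{proof}

\section{Proofs of the main theorems}\label{sec:real}

\subsection{Necessity of (R)}

Condition (R) depends only on the equivalence class. Indeed, if $h\sim g$ with constant $c$, then
\[
 B^*(g(y+c),y+c)\subseteq\e^cB^*(h(y),y),\qquad B(g(z),z)\subseteq\e^cB(h(z+c),z+c),
\]
so \eqref{eq:R} for $g$ implies \eqref{eq:R} for $h$. Necessity is therefore reduced to the following statement.

\begin{prop}\label{prop:nec}
For every nontrivial shift $b$, the profile $h=h_b$ satisfies \textup{(R)}.
\end{prop}

\begin{proof}
Take $b\in[0,1)^m$, and let $y$ be so large that $h(y)>1$. Then $\rho_b(\e^{h(y)-1})>\e^{-y}$. By Lemma~\ref{lem:cassels}, some $p\in\Z^m$ satisfies
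\[
 \max\{\e^{h(y)-1}\|A^\top p\|,\e^{-y}|p|\}<\kappa\|p\cdot b\|.
\]
Multiplying $p$ by the integer in \eqref{eq:mult}, we obtain
\begin{equation}\label{eq:w}
 w\in\Lambda^*\cap\e\kappa B^*(h(y),y)\qquad\text{with}\qquad\|w^+\cdot b\|\ge\tfrac14.
\end{equation}

Next we expand $b$ in digits. Let $\xi_0<\xi_1<\cdots$ be the distinct values of $\lceil h(k+1)\rceil$ for integers $k\ge0$. Let $\xi_j$ be attained exactly for $\eta_j\le k<\eta_{j+1}$. Then $\eta_0=0$ and
\begin{equation}\label{eq:xi}
 h(\eta_{j+1})\le\xi_j<h(\eta_j+1)+1.
\end{equation}
Choose $\gamma_j\in\Lambda$ with $|\gamma_j^+-b|\le\e^{-\eta_j}$ and $|\gamma_j^-|\le\e^{h(\eta_j)}$, taking $\gamma_0=0$. The vectors $\mu_j=\gamma_{j+1}-\gamma_j$ lie in $2B(\xi_j,\eta_j)$, and $b=\sum_j\mu_j^+$.

Define $J$ by $\eta_J\le y<\eta_{J+1}$. For $j>J$ we have $\eta_j-y>j-J-1$. For $j<J$, \eqref{eq:xi} gives
\[
 h(y)\ge h(\eta_{J-1}+1)>\xi_{J-1}-1\ge\xi_j+(J-j)-2.
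\]
Hence \eqref{eq:pair} yields $\|w^+\cdot\mu_j^+\|\ll\e^{-|j-J|}$ for all $j$. By \eqref{eq:w}, the sum of these numbers is at least $1/4$. So $\|w^+\cdot\mu_j^+\|\gg1$ for some $j$.

By \eqref{eq:mult}, a bounded multiple $\mu$ of this $\mu_j$ satisfies $\|w^+\cdot\mu^+\|\ge1/4$. By \eqref{eq:xi}, $\mu$ lies in a bounded dilate of $B(h(z),z)$ with $z=\eta_j+1$. This is \eqref{eq:R}.
\end{proof}

\subsection{Sufficiency of (R)}

We first select points on the graph of $h$ that are far apart in both coordinates and still determine $h$ up to equivalence. Say that $y'$ \emph{controls} $y$ with constant $c$ if $y'\le y+c$ and $h(y')\ge h(y)-c$.

\begin{lem}\label{lem:corners}
Let $h$ be a profile, $D\ge1$ and $Y\ge0$. There is a sequence $Y\le y_0<y_1<\cdots$ such that
\begin{equation}\label{eq:sep}
 h(y_{i+1})\ge h(y_i+D)+D\qquad\text{for all }i,
\end{equation}
and every $y\ge Y$ is controlled by some $y_i$ with constant $3D$.
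\end{lem}

\begin{proof}
Put $u_0=s_0=Y$, and define
\[
 u_{j+1}=\inf\{y:h(y)\ge h(s_j)+2D\},\qquad s_{j+1}=u_{j+1}+2D.
\]
Then $u_{j+1}\ge s_j$, so $s_{j+1}\ge s_j+2D$. Also $h(s_{j+1})\ge h(s_j)+2D$. The point $s_j$ controls every $y\in[u_j,u_{j+1})$ with constant $2D$.

Call $j$ \emph{bad} if $h(s_{j+1})<h(s_j+D)+D$. In that case $s_j+D$ controls both $s_j$ and $s_{j+1}$ with constant $D$. Now scan the indices, starting from $j=0$. If $j$ is not bad, record $s_j$ and move to $j+1$. If $j$ is bad, record $s_j+D$ and move to $j+2$. The recorded points control every $y\ge Y$ with constant $3D$.

If $j$ is not bad, the next recorded point is at least $s_{j+1}$, and \eqref{eq:sep} holds by definition. If $j$ is bad, the next recorded point is at least $s_{j+2}$, and
\[
 h(s_{j+2})\ge h(s_{j+1})+2D\ge h(s_j+2D)+2D.
\]
So \eqref{eq:sep} holds in this case as well.
\end{proof}

\begin{prop}\label{prop:correct}
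Suppose that $h$ satisfies \textup{(R)}. For every sufficiently large $D$ there is a compact set $\cK\subseteq\R^m$, of upper box dimension at most $(\log2)/D$, such that
\[
 U(h)\subseteq E(h)-\cK.
\]
\end{prop}

\begin{proof}
Let \eqref{eq:R} hold with constant $C$ for all $y\ge Y$, where $Y\ge0$. Put $c_1=\log(4dC^2)$. Take $D>c_1+1$ so large that
\begin{equation}\label{eq:D}
 dC^2\sum_{k\ge1}\e^{-kD}\le\tfrac1{16}.
\end{equation}
Let $(y_i)$ be given by Lemma~\ref{lem:corners}. By \eqref{eq:sep}, $y_{i+1}>y_i+D$. Let $z_i,w_i,\mu_i$ satisfy \eqref{eq:R} for $y=y_i$.

\smallskip
\noindent\emph{Step 1: locate the vectors $\mu_i$.}
By \eqref{eq:pair} and \eqref{eq:R},
\[
 z_i\le y_i+c_1,\qquad h(z_i)\ge h(y_i)-c_1.
\]
With \eqref{eq:sep}, the first inequality gives $h(z_i)\le h(y_{i+1})-D$. The second gives $h(z_{i+1})>h(y_i+D)$, and hence $z_{i+1}>y_i+D$. Therefore
\begin{gather}
 z_{i+1}-z_i\ge D-c_1>1,\qquad h(z_{i+1})-h(z_i)\ge D-c_1>1,\notag\\
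 z_j>y_i+(j-i)D\qquad(j>i).\label{eq:zj}
\end{gather}
Define
\[
 \cK:=\Bigl\{\sum_i\epsilon_i\mu_i^+:\epsilon_i\in\{0,1\}\Bigr\}.
\]
Lemma~\ref{lem:digits}, with $\xi_i=h(z_i)+\log C$ and $\eta_i=z_i-\log C$, shows that $\cK\subseteq U(h)$. It also shows that, for $j\ge1$, the set $\cK$ is covered by $2^j$ balls of radius $2C\e^{-z_j}\le2C\e^{-jD}$. This gives the bound on its box dimension.

\smallskip
\noindent\emph{Step 2: choose the correction.}
Let $b\in U(h)$. Since $\|w_i^+\cdot\mu_i^+\|\ge1/4$, we can choose $\epsilon_0,\epsilon_1,\ldots\in\{0,1\}$ successively so that
\[
 \Bigl\|w_i^+\cdot\Bigl(b+\sum_{j\le i}\epsilon_j\mu_j^+\Bigr)\Bigr\|\ge\tfrac18\qquad\text{for all }i.
\]
Put $b'=b+\sum_j\epsilon_j\mu_j^+$. By \eqref{eq:pair}, \eqref{eq:zj} and \eqref{eq:D}, the terms with $j>i$ change the left-hand side by at most $1/16$. Thus $\|w_i^+\cdot b'\|\ge1/16$ for all $i$.

\smallskip
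\noindent\emph{Step 3: determine the profile of $b'$.}
For $\lambda\in\Lambda$,
\[
 w_i^+\cdot b'\equiv-w_i^+\cdot(\lambda^+-b')-w_i^-\cdot\lambda^-\pmod1.
\]
Let $c_2=\log(32dC)$. If $|\lambda^+-b'|\le\e^{-y_i-c_2}$ and $|\lambda^-|\le\e^{h(y_i)-c_2}$, then the right-hand side is at most $1/32$ in absolute value. This contradicts Step~2. Hence $h_{b'}(y_i+c_2)\ge h(y_i)-c_2$ for all $i$.

By the control property in Lemma~\ref{lem:corners}, it follows that
\[
 h(y)\le h_{b'}(y+3D+c_2)+3D+c_2\qquad(y\ge Y),
\]
so $h\preceq h_{b'}$. On the other hand, $b'\in U(h)$ because $U(h)$ is a group. Thus $b'\in E(h)$, and $b'-b\in\cK$.
\end{proof}

The use of a sparse sequence of dual vectors to obstruct approximation is classical; see \cite[Chapter~V]{Cas57} and \cite{BL05}. The additional point here is that the corrections are themselves digits allowed by $h$, so the upper bound for $h_b$ is preserved.

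\begin{proof}[Proof of Theorem~\ref{thm:real}]
Necessity follows from Proposition~\ref{prop:nec}. Since $0\in U(h)$, Proposition~\ref{prop:correct} gives sufficiency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)} and \textup{(iii)}]
Adding a set of upper box dimension $\theta$ increases Hausdorff dimension and packing dimension by at most $\theta$. Proposition~\ref{prop:correct}, with $D\to\infty$, therefore shows that $E(h)$ and $U(h)$ have the same Hausdorff dimension and the same packing dimension. Now (ii) follows from (i).

In (iii), the lower bounds follow from (ii). For the Hausdorff upper bound, let $s$ exceed the supremum. If $b\in E(\cF)$, then $h_b\in\cF$ satisfies (R), so $\ld(h_b)<s$. Thus $E(\cF)$ is contained in the union, over $L_0\in\N$, of the sets
\[
 \Bigl\{b\in H_A\setminus\Gamma_A:\liminf_{K\to\infty}\frac{S_L(h_b,K)}{KL}<s\text{ for all }L\ge L_0\Bigr\}.
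\]
The sequence $(x_k^L(h_b))$ dominates $b$. By Corollary~\ref{cor:upper}, each of these sets has Hausdorff dimension at most $s+\varepsilon_L$ for all large $L$, and hence at most $s$. For packing dimension, use $\ud$, upper limits, and the second assertion of the corollary.
\end{proof}

\section{Diophantine exponents}\label{sec:exp}

Fix $\tau\in(0,\infty)$. By a \emph{cone} we mean a set
\[
 \{(x,y):x\ge x_0,\ |y-\tau x|\le\varepsilon x\},\qquad x_0\ge1,\quad0<\varepsilon<\tau.
\]
Call $\tau$ a \emph{gap} if $r$ is constant on some cone. The number $\tau$ lies outside $[\hw_i,\omega_i]$ exactly when there is a cone on which the inequality $r\ge i$ holds everywhere or fails everywhere. So $\tau$ is a gap if and only if it belongs to none of these intervals. We must show that $\tau$ is a value of $\hw(A,\cdot)$ if and only if it is not a gap. Implied constants in this section may depend on $A$, $\tau$ and the cone.

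\subsection{Gaps}

Let $r$ be constant on a cone. The span of $\Lambda\cap B(x,y)$ grows with the box and has constant dimension, so it is locally constant in the interior. After shrinking the cone, it is a fixed subspace $W$. For large $x$, the space $W$ has a basis of lattice vectors in $B(x,(\tau+\varepsilon)x)$. Rounding coordinates in this basis gives
\begin{equation}\label{eq:round}
 W\subseteq(\Lambda\cap W)+dB(x,(\tau+\varepsilon)x).
\end{equation}

\begin{lem}\label{lem:gap}
If $\tau$ is a gap, no shift has $\hw(A,b)=\tau$.
\end{lem}

\begin{proof}
Suppose that $\hw(A,b)\ge\tau$. For large integers $k$, choose $\gamma_k\in\Lambda$ with $|\gamma_k^-|\le\e^k$ and $|\gamma_k^+-b|\le\e^{-(\tau-\varepsilon/2)k}$. For all $k$ beyond some $k_0$, the difference $\gamma_{k+1}-\gamma_k$ lies in $B(k+2,(\tau-\varepsilon)(k+2))$, and hence in $W$. So $b-\gamma_{k_0}^+=v^+$ for some $v\in W$. Applying \eqref{eq:round} to $v$ gives $\hw(A,b)\ge\tau+\varepsilon$.
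\end{proof}

\subsection{Split rectangles}

Say that a rectangle $[x,x']\times[y,y']$ \emph{splits} if, for every $\lambda\in\Lambda\cap B(x',y)$, there is $\gamma\in\Lambda$ with
\begin{equation}\label{eq:split}
 |\gamma^-|\le\e^x,\qquad|\gamma^+-\lambda^+|\le\e^{-y'}.
\end{equation}

\begin{lem}\label{lem:nonsplit}
If every cone contains a rectangle that does not split, then $\hw(A,b)=\tau$ for some $b$.
\end{lem}

\begin{proof}
Choose such rectangles $[x_k,x_k']\times[y_k,y_k']$ in cones with $\varepsilon\to0$, and with
\[
 x_{k+1}\ge x_k'+3,\qquad y_{k+1}\ge y_k'+3.
\]
Both $y_k/x_k'$ and $y_k'/x_k$ tend to $\tau$. Let $\lambda_k\in\Lambda\cap B(x_k',y_k)$ admit no solution of \eqref{eq:split}, and put $b=\sum_k\lambda_k^+$. Lemma~\ref{lem:digits}, applied to the profiles $\max\{y,0\}/\tau'$ with $0<\tau'<\tau$, gives $\hw(A,b)\ge\tau$.

Suppose that $\gamma\in\Lambda$ has $|\gamma^-|\le\e^{x_k-1}$ and $|\gamma^+-b|\le\e^{-y_k'-1}$. By \eqref{eq:tails}, the vector $\gamma-\sum_{j<k}\lambda_j$ then solves \eqref{eq:split} for $\lambda_k$, which is impossible. So $\rho_b(\e^{x_k-1})>\e^{-y_k'-1}$ for all $k$, and $\hw(A,b)\le\tau$.
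\end{proof}

\begin{lem}\label{lem:split}
If every rectangle in some cone splits, then $\tau$ is a gap.
\end{lem}

\begin{proof}
\emph{Step 1: on each rectangle, $F$ is nearly a function of $x$ plus a function of $y$.}
Take a rectangle $[x,x']\times[y,y']$ in the cone. Addition maps
\[
 (\Lambda\cap B(x,y))\times(\Lambda\cap B(x',y'))
\]
into $\Lambda\cap2B(x',y)$. Within one fibre, first components differ by elements of $2B(x,y')$. Lemma~\ref{lem:doubling} gives
\[
 N(x,y)N(x',y')\ll N(x',y)N(x,y').
\]
Conversely, for each $\lambda\in\Lambda\cap B(x',y)$ fix $\gamma$ as in \eqref{eq:split}. The pairs $(\gamma+\mu,\lambda-\gamma-\mu)$, with $\mu\in\Lambda\cap B(x,y')$, are all distinct and lie in $3B(x,y)\times3B(x',y')$. This gives the reverse inequality. By \eqref{eq:FN},
\begin{equation}\label{eq:mixed}
 F(x,y)+F(x',y')-F(x',y)-F(x,y')=O(1)
\end{equation}
for every rectangle in the cone.

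\smallskip
\noindent\emph{Step 2: the changes of rank have finite weighted mass.}
Write $\partial=\partial_x-\partial_y$. Since $g_i(x+t,y-t)=g_i(x,y)-t$, we have $\partial F=r$ in the sense of distributions. The function $r$ is nondecreasing in the direction $(1,-1)$. So $\sigma:=\partial^2F$ is a nonnegative measure, given by
\begin{equation}\label{eq:sigma}
 \int\Theta\,d\sigma=\int_\R\Bigl(\int_\R\Theta(t,s-t)\,d_t\,r(t,s-t)\Bigr)\,ds.
\end{equation}
Let $\chi\ge0$ be smooth, supported in $[\tau-\varepsilon/2,\tau+\varepsilon/2]$, and positive at $\tau$. Put $\phi(x,y)=\chi(y/x)/x$. We claim that
\begin{equation}\label{eq:finite}
 \int_{x\ge4x_0}\phi\,d\sigma<\infty.
\end{equation}

The function $\phi$ is homogeneous of degree $-1$. Euler's relation gives $\phi_x=-(y\phi/x)_y$ and $\phi_y=-(x\phi/y)_x$. Hence
\[
 \partial^2\phi=\Psi_{xy},\qquad\Psi:=-\Bigl(2+\frac yx+\frac xy\Bigr)\phi,
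\]
and $\Psi$ is also homogeneous of degree $-1$.

Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. For large $X$, put $\theta_X(x)=\theta(x/X)-\theta(x/(2x_0))$. The difference
\[
 \partial^2(\theta_X\phi)-(\theta_X\Psi)_{xy}
\]
is $O(x^{-3})$. It is supported in the part of the cone where $x\in[2x_0,4x_0]\cup[X,2X]$. Since $F=O(x)$ on the cone, we get
\begin{equation}\label{eq:parts}
 \int\theta_X\phi\,d\sigma=\iint F\cdot(\theta_X\Psi)_{xy}\,dx\,dy+O(1),
\end{equation}
uniformly in $X$.

Fix $\beta>1$ close to $1$. A smooth partition of unity in $\log x$ splits $\theta_X\Psi$ into functions $\Theta_k$ with $(\Theta_k)_{xy}=O(\beta^{-3k})$. Each $\Theta_k$ is supported in a rectangle with sides $O(\beta^k)$ that lies in the cone. By \eqref{eq:mixed}, on this rectangle $F$ is the sum of a function of $x$, a function of $y$ and a bounded error. The first two integrate to zero against $(\Theta_k)_{xy}$, and the error contributes $O(\beta^{-k})$. Thus \eqref{eq:parts} is bounded uniformly in $X$, which proves \eqref{eq:finite}.

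\smallskip
\noindent\emph{Step 3: the rank is eventually constant.}
Fix a small $\eta>0$, and put
\[
 P=(x-\eta x,\tau x+\eta x),\qquad P'=(x+\eta x,\tau x-\eta x).
\]
Suppose that $r(P')>r(P)$. For every $s\in[0,\eta x]$, monotonicity shows that $r$ increases by at least one along the segment from $P-(s,0)$ to $P'-(0,s)$. These segments have direction $(1,-1)$, and $\phi\gg1/x$ on them if $\eta$ is small enough. By \eqref{eq:sigma}, they contribute $\gg\eta$ to $\int\phi\,d\sigma$.

In view of \eqref{eq:finite}, this cannot happen for arbitrarily large $x$. So for large $x$ the function $r$ is constant on the square with corners $P$ and $P'$. These squares overlap and cover a cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The first assertion follows from Lemmata~\ref{lem:gap}, \ref{lem:nonsplit} and~\ref{lem:split}.

For the second, suppose that $\tau\in[\hw_d,\omega_1]$ is a gap. Its subspace $W$ satisfies $0<\dim W<d$. The projection $v\mapsto v^+$ is not injective on $W$, because $W$ contains nonzero lattice vectors with arbitrarily small $v^+$. It is also not onto $\R^m$. Otherwise \eqref{eq:round} would allow us to move each vector of a fixed basis of $\Lambda$, by an element of $\Lambda\cap W$, into $2dB(x,(\tau+\varepsilon)x)$ for large $x$. All lattice vectors in that box belong to $W$, so we would have $W=\R^d$.

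If $\dim W\le m$, enlarge $W$ to an $m$-dimensional subspace spanned by vectors of $\Lambda$. If $\dim W>m$, take such a subspace inside $W$. In either case the projection is singular on the new subspace. So there is an integer $d\times m$ matrix $M$ of rank $m$ with $\det\bigl((I_m\ A)M\bigr)=0$. By the Cauchy--Binet formula, this is a nontrivial integer relation among $1$ and the minors of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equal}}

Let $\tau=j/i$ with $1\le i\le m$ and $1\le j\le n$. Let $A$ consist of a badly approximable $i\times j$ block, with all other entries zero. By the theorem of Bugeaud and Laurent \cite{BL05}, both exponents equal $\tau$ for almost every $b\in\T^i\times\{0\}$.

Now suppose that $\tau$ is not of this form and that $\omega(A,b)=\hw(A,b)=\tau$. Let $|\cdot|_u$ be the norm with unit ball $B(u,\tau u)$. Let $\e^{\ell(u)}$ be the least value of $|\cdot|_u$ on the grid $\Lambda-(b,0)$. The assumption on the exponents gives $\ell(u)=o(u)$. By \cite[Lemma~6.4]{KN2}, our assumption on $\tau$ implies
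\[
 \lim_{\eta\searrow0}\limsup_{x\to\infty}\frac1x
 \Bigl|\bigl\{u\in[0,x]:\min_i|g_i(u,\tau u)|\le\eta x\bigr\}\Bigr|=0.
\]
The $g_i$ are Lipschitz. Hence there is $\eta>0$ such that, for all large $x$, some interval $I\subseteq[x/2,x]$ of length $\gg x$ has $\min_i|g_i(u,\tau u)|\ge\eta x$ throughout.

On $I$, the span $W$ of $\Lambda\cap B(u,\tau u)$ is constant. It is spanned by lattice vectors of norm at most $\e^{-\eta x}$, and lattice vectors outside $W$ have norm at least $\e^{\eta x}$. So the grid vectors of norm at most $\e^{\eta x/2}$ lie in a single coset $v+W$. By continuity this coset is the same for all $u\in I$.

Let $\delta(u)$ be the distance from $0$ to $v+W$ in the norm $|\cdot|_u$. Rounding gives $|\delta(u)-\e^{\ell(u)}|\le d\e^{-\eta x}$. Thus $v\notin W$, and $\log\delta(u)=o(x)$ on $I$.

Let $\mathbf w$ be the exterior product of a basis of $W$, and let $G(u)=\operatorname{diag}(\e^{\tau u}I_m,\e^{-u}I_n)$. Then
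\[
 \log\delta(u)=\log|G(u)(v\wedge\mathbf w)|-\log|G(u)\mathbf w|+O(1).
\]
For a multivector of degree $k$, such a logarithm is a maximum of at most $m+1$ affine functions, with slopes $a(1+\tau)-k$ where $a\in\Z$. The difference above therefore has at most $2m+1$ affine pieces. Its slopes lie in $(1+\tau)\Z-1$, so they are at least $\min\{1,\tau\}$ in absolute value. Such a function cannot be $o(x)$ on an interval of length $\gg x$. This is a contradiction.\qed

\section{Proofs of Theorem~\ref{thm:joint} and Example~\ref{ex:torsion}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $s_L$ be the expression under the limit in $L$. A shift $b\in H_A$ belongs to $U(h)\cap V_A(\varphi)$ if and only if there is $C\in\N$ such that
\begin{equation}\label{eq:both}
\begin{aligned}
 h_b(y)&\le h(y+C)+C&&\text{for all }y,\\
 h_b(\Phi(\xi)-C)&\le\xi+C&&\text{for arbitrarily large }\xi.
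\end{aligned}
\end{equation}
For $L\ge C$ and each such $\xi$, the sequence $(x_k^L(h^\xi))$ dominates $b$. Let $s>s_L$. For every $K_0$ and all large $\xi$, there is $K\ge K_0$ with $S_L(h^\xi,K)<sKL$. So $b$ is thin at infinitely many $K$. By Corollary~\ref{cor:upper}, the set defined by \eqref{eq:both} has dimension at most $s_L+\varepsilon_L$. Hence
\[
 \dim_H(U(h)\cap V_A(\varphi))\le\liminf_{L\to\infty}s_L.
\]

For the lower bound, fix $L$ and $s<s_L$. Choose $K_0$ and $\xi_j\to\infty$ such that $S_L(h^{\xi_j},K)\ge sKL$ for all $K\ge K_0$. Let $K_j$ be the least $k$ with $h((k+2)L)>\xi_j$, and let $K_j'=\max\{K_j,\lceil\Phi(\xi_j)/L\rceil\}$. The sequences $(x_k^L(h^{\xi_j}))$ and $(x_k^L(h))$ can differ only for $K_j\le k<K_j'$. Since $K_j\to\infty$, we may pass to a subsequence with $K_{j+1}>jK_j'$.

The function $g=\inf_jh^{\xi_j}$ is a profile, and $U(g)\subseteq U(h)\cap V_A(\varphi)$ by \eqref{eq:both}. For $j\ge2$ and $K_j\le K<K_{j+1}$, the sums $S_L(g,K)$ and $S_L(h^{\xi_j},K)$ differ in at most $K'_{j-1}\le K/(j-1)$ terms. Each term is $O(L)$. Therefore
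\[
 \liminf_{K\to\infty}\frac{S_L(g,K)}{KL}\ge s.
\]
By Proposition~\ref{prop:lower}, the dimension is at least $s_L-O(L^{-1})$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:torsion}]
Let
\[
 \alpha=[0;M_1,1,M_2,1,\ldots],\qquad\alpha'=[0;M_1',2,M_2',2,\ldots],
\]
with convergent denominators $q_k$ and $q_k'$. Take $M_j\ge2$ tending to infinity. Choose $M_j'$ recursively so that $q'_{2j-1}/q_{2j-1}\to1$. Then $M_j'\to\infty$ and $q_k\asymp q_k'$. We have
\[
 \e^{f_1(t)}\asymp\min_k\max\{\e^t/q_{k+1},\e^{-t}q_k\},\qquad f_2=-f_1+O(1),
\]
and likewise for $\alpha'$. So the logarithmic minima of the two numbers differ by bounded amounts.

Put $Q_j=q_{2j-1}$. Let $h(y)=\log Q_j$ for $\log Q_j\le y<\log Q_{j+1}$, and $h(y)=0$ for $y<\log Q_1$.

For $\alpha'$ and $y$ in the $j$-th interval, take $p=q=q'_{2j-1}$ and $z=\log Q_j$. Since $q\|q\alpha'\|\to1/2$, we have $\|pq\alpha'\|\to1/2$. So (R) holds.

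Suppose that (R) holds for $\alpha$, and take $y=\log Q_j$ with $j$ large. By \eqref{eq:pair}, $z$ lies in the $j$-th interval. Then $|p|,|q|\le CQ_j$ and $\|p\alpha\|,\|q\alpha\|\le C/Q_j$. Put $u=q_{2j-2}$ and $u'=q_{2j}$. The lattice vectors belonging to $u$ and $u'$ form a basis of $\Lambda$, because the partial quotient of index $2j$ is $1$. By Cramer's rule, $p$ and $q$ are integer combinations of $u$ and $u'$ with bounded coefficients. Moreover,
\[
 \|u^2\alpha\|\le\frac u{Q_j}\to0,\qquad
 \max\{\|uu'\alpha\|,\|u'^2\alpha\|\}\le\frac{u'}{Q_{j+1}}\to0.
\]
Hence $\|pq\alpha\|\to0$, contrary to (R).
\end{proof}

\section{Proof of Theorem~\ref{thm:const}}\label{sec:const}

A shift $b$ lies in $D_A(\widetilde\psi_c)$ exactly when $\Lambda-(b,0)$ meets $cB_T$ for all large $T$. The proof is a shadowing argument in the spirit of hyperbolic dynamics. It applies to every $A$ because the set $Z$ of positions has bounded size however far $a_t\Lambda$ goes into the cusp. Implied constants depend only on $d$ and $c$.

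\smallskip
\noindent\emph{The upper bound.}
Fix $L$ and $k_0$, and consider the $b\in[0,1)^m$ for which the grid meets $cB_T$ for all $T\ge T_{k_0}$. For $k\ge k_0$, choose $\gamma_k(b)\in\Lambda$ with $v_k:=\gamma_k(b)-(b,0)\in cB_{T_k}$. Choose $z_k(b)\in Z$ with $|G_kv_k-z_k(b)|\le1/L$. Then $v_k\in\cV_k(z_k,z_{k+1})$, so $M_k(z_k,z_{k+1})\ge1$.

Suppose that $b'$ has the same $z_k$ and $z_{k+1}$ as $b$, and that $|b'-b|\le\e^{-kL}/L$. Then
\[
 \gamma_k(b)-(b',0)\in\cV_k(z_k,z_{k+1}).
\]
So all such $b'$ lie in at most $3^mM_k(z_k,z_{k+1})$ cubes of the grid of side $\e^{-(k+1)L}/L$. By induction, the shifts with given $z_{k_0},\dots,z_K$ are covered by
\[
 (L\e^{k_0L}+1)^m\prod_{k=k_0}^{K-1}3^mM_k(z_k,z_{k+1})
\]
cubes of side $\e^{-KL}/L$.

There are at most $(\#Z)^{K+1}$ such strings, and $\#Z=O(L^d)$. If $s>\Delta_L(c)$, each $b$ has infinitely many $K$ with $\prod_kM_k(z_k,z_{k+1})\le\e^{sKL}$. Summing as in Corollary~\ref{cor:upper} and taking the union over $k_0$, we obtain
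\[
 \dim_HD_A(\widetilde\psi_c)\le\Delta_L(c)+O(L^{-1}\log L).
\]

\noindent\emph{The lower bound.}
Fix a sequence $(z_k)_{k\ge k_0}$ with all $M_k=M_k(z_k,z_{k+1})$ nonzero. For large $L$, lower quasimultiplicativity gives $T_{k+1}\ge2T_k$ for all large $k$. Increase $k_0$ so that this holds for $k\ge k_0$.

Choose a finite nonempty set $\cV_k'\subseteq\cV_k(z_k,z_{k+1})$ with $\#\cV_k'\gg M_k$, such that the projections $v^+$ of its elements are more than $20\e^{-(k+1)L}/L$ apart. To each element attach a vector $\lambda\in\Lambda$ as in the definition of $\cV_k$. Given $v_k\in\cV_k'$ with attached vectors $\lambda_k$, put
\[
 \gamma_k=\sum_{k_0\le j<k}\lambda_j,\qquad b=\sum_{j\ge k_0}\lambda_j^+,\qquad e_k=\gamma_k-(b,0)-v_k.
\]
The series converges because $\lambda_j^+=O(\e^{-jL})$. We have
\[
 e_{k+1}-e_k=v_k+\lambda_k-v_{k+1}\in\tfrac4LB_{T_{k+1}},
\]
and $e_k^+\to0$. Sum the first components from $k$ to infinity, and the second components from $k_0$ to $k$. This gives
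\[
 |e_k^+|\le\tfrac8L\e^{-(k+1)L},\qquad|e_k^-|\le|e_{k_0}^-|+\tfrac8LT_k.
\]
So, for large $k$, we have $e_k\in\frac9LB_T$ for all $T\in[T_k,T_{k+1}]$. Since $\Lambda-(b,0)=\Lambda+v_k+e_k$, it follows that $b\in D_A(\widetilde\psi_{c+9/L})$.

Suppose that two sequences $(v_j)$ first differ at the index $k$. They have the same $\gamma_k$, and $b=\gamma_k^+-v_k^+-e_k^+$. Hence the two shifts are more than $4\e^{-(k+1)L}/L$ apart. If the $v_k$ are chosen independently and uniformly, a ball of radius $\e^{-KL}/L$ therefore has probability at most $\prod_{k=k_0}^{K-1}(\#\cV_k')^{-1}$. The mass distribution principle, followed by the supremum over $(z_k)$, gives
\[
 \dim_HD_A(\widetilde\psi_{c+9/L})\ge\Delta_L(c)-O(L^{-1}).
\]

Letting $L\to\infty$ in the two bounds proves the stated inequalities. The function $c\mapsto\dim_HD_A(\widetilde\psi_c)$ is nondecreasing, so it is continuous outside a countable set. This proves the last assertion.\qed

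\section{Concluding remarks and open problems}\label{sec:open}

\subsection{Varying the matrix}
We have treated the problem of \cite[\S5.8]{DFSU24} only for a fixed matrix. For a fixed shift, dimensions of some particular sets are known; see \cite{Mir26}. The group structure of $U(h)$, on which Proposition~\ref{prop:correct} rests, has no evident counterpart when $A$ varies.

\medskip
\noindent\textbf{Question.}
Is there a variational principle for pairs $(A,b)$ in the Euclidean metric, or for matrices $A$ with $b$ fixed?

\subsection{Exceptional constants}
Theorem~\ref{thm:const} leaves countably many constants undecided for each $A$ and $\psi$.

\medskip
\noindent\textbf{Question.}
Is $c\mapsto\dim_HD_A(cT^{-n/m})$ continuous for almost every $A$?

\subsection{Hausdorff measures}
Our estimates lose a factor at each scale, so they do not decide the Hausdorff measure at the critical dimension. A zero--full law for $U_A(\psi)$ is proved in \cite[Theorem~1.9]{KN2}.

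\medskip
\noindent\textbf{Question.}
Which dimension functions give $U(h)$ positive measure? If $h$ satisfies (R), are they the same as for $E(h)$?

\end{document}
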